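\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}

\centerline{\Large\bf Where the Markoff and Lagrange spectra differ}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\LL\subset\MM$ be the Lagrange and Markoff spectra, and let $d(t)$ be the Hausdorff dimension of $\LL\cap(-\infty,t)$. Matheus and Moreira asked whether $\MM\setminus\LL$ accumulates at every point of $\LL$ which is not isolated and does not belong to an interval of $\LL$. We prove that the answer is yes on $(3.06,3.12)$ and on $(3.131,3.28)$. If a subinterval $(s,t)$ of either one contains an accumulation point of $\LL$, then it meets $\MM\setminus\LL$ in a set of dimension exactly $d(t)/2$. On the whole range from $3.06$ to the point $t_1=3.334384\ldots$ where $d$ reaches $1$, the answer is yes outside a set of dimension at most $0.35$.
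\end{abstract}

\section{Introduction}

For a doubly infinite sequence $A=(a_i)$ of positive integers put
$$
\lambda_i(A)=[a_i;a_{i+1},\ldots]+[0;a_{i-1},a_{i-2},\ldots],
$$
$$
M(A)=\sup_i\lambda_i(A),\qquad L(A)=\limsup_{i\to+\infty}\lambda_i(A).
$$
The finite values of $M(A)$ form the \textit{Markoff spectrum} $\MM$, and those of $L(A)$ form the \textit{Lagrange spectrum} $\LL$. Both sets are closed, $\LL\subset\MM$, and every element of $\MM$ has the form $\lambda_0(A)=M(A)$. Below $\sqrt{12}$ only the digits $1$ and $2$ are needed, so from now on we use no others. For these facts see \cite{CF}.

We write $\dim$ for Hausdorff dimension and put
$$
\Sigma_t=\{A: M(A)\le t\},\qquad D(t)=\dim\{[a_0;a_1,\ldots]:A\in\Sigma_t\}.
$$
Moreira \cite{Mor} proved that $D$ is continuous and that
\begin{equation}\label{moreira}
d(t):=\dim(\LL\cap(-\infty,t))=\dim(\MM\cap(-\infty,t))=\min(1,2D(t)).
\end{equation}
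The least $t$ with $d(t)=1$ is $t_1=3.334384\ldots$, see \cite{MMPV}. In particular, $\MM$ is nowhere dense below $t_1$.

Freiman \cite{Fr} discovered that $\MM\ne\LL$. Matheus and Moreira \cite{MM} showed that the difference has dimension strictly between $1/2$ and $1$, and they posed the following question in Section 1.1 of that paper. Delete from $\LL$ its isolated points and the non-trivial closed intervals it contains. \textit{Is every remaining point a limit of points of $\MM\setminus\LL$?} At that time no such limit in $\LL$ was known. Lima, Matheus, Moreira and Vieira \cite{LMMV} found one, namely $1+3/\sqrt2$. Together with Erazo \cite{ELMMV} they proved that $3$ is another, and that
$$
\dim((\MM\setminus\LL)\cap(-\infty,t))\ge(1/2-o(1))\,d(t)\qquad\text{as }t\downarrow3.
$$
They also asked whether the ratio is exactly $1/2$ for $t$ close to $3$.

As explained in \cite{ELMMV}, the known constructions of points of $\MM\setminus\LL$ need a word with two properties. It must force its own repetition in one direction (self-replication). It must also occur in every sequence whose Markoff value is close to its own (local uniqueness). The second property is the hard one to check. We keep self-replication and replace local uniqueness by a counting argument, which works throughout a range of values.

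\section{Main results}

Put $G=(3.06,3.12)\cup(3.131,3.28)$. On this set we answer the question of Matheus and Moreira completely.

\begin{theor}\label{th1}
Every accumulation point of $\LL$ in $G$ is a limit of points of $\MM\setminus\LL$. More precisely, if an interval $(s,t)\subset G$ contains an accumulation point of $\LL$, then
$$
\dim((\MM\setminus\LL)\cap(s,t))=d(t)/2.
$$
\end{theor}

The set $\LL\cap(3.06,t_1)$ has dimension $1$. The second theorem says that the possible exceptions form a small part of it.

\begin{theor}\label{th2}
The points of $\LL\cap(3.06,t_1)$ which are not limits of points of $\MM\setminus\LL$ form a set of dimension at most $0.35$. Moreover,
$$
\dim((\MM\setminus\LL)\cap(-\infty,t))\ge d(t)/2\qquad\text{for }3.1\le t\le t_1.
$$
\end{theor}

We call a sequence \textit{noble} if it contains only finitely many digits $2$. Let $\Nb$ be the closure of the set of values $M(A)$ of noble sequences. Repeating the central part of a noble sequence between growing runs of ones shows that $\Nb\subset\LL$. Both theorems are deduced from the following one.

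\begin{theor}\label{th3}
If $m\in\Nb\cap(3.06,t_1)$, then $\dim((\MM\setminus\LL)\cap J)\ge d(m)/2$ for every open interval $J$ containing $m$.
\end{theor}

We do not settle the question on $(3,3.06]$ or above $t_1$. Nor do we exclude exceptional accumulation points in $(3.06,t_1)\setminus G$.

Section 3 compares $\LL$ with $\Nb$. Theorem \ref{th3} occupies Sections 4--6, and Theorems \ref{th1} and \ref{th2} follow in Section 7.

\section{The part of $\LL$ outside $\Nb$ is small}

We begin with notation and standard facts. A bar denotes infinite repetition, $u^T$ is the word $u$ reversed, and $|u|$ is its length. Put $\varphi=[1;\overline1]$ and $\varepsilon_\ell=2^{2-\ell}$. Every continued fraction $[a_0;a_1,\ldots]$ with digits $1,2$ lies between $(1+\sqrt3)/2$ and $1+\sqrt3$. Our numerical bounds for $\lambda_i$ come from substituting these two numbers for the unknown tails. For example, $\lambda_i(A)<2.5$ if $a_i=1$.

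\smallskip
\textbf{(F1)} The digits $a_{i-\ell},\ldots,a_{i+\ell}$ determine $\lambda_i(A)$ to within $\varepsilon_\ell$. So if every factor of $A$ of length $2\ell+1$ occurs in a sequence of $\Sigma_t$, then $M(A)\le t+\varepsilon_\ell$.

\smallskip
\textbf{(F2)} If $[a_0;a_1,\ldots]$ and $[b_0;b_1,\ldots]$ first differ at position $k$, their difference has the sign of $(-1)^k(a_k-b_k)$. Suppose that $A,B,C$ agree at the negative positions and that $[b_0;b_1,\ldots]$ lies between $[a_0;a_1,\ldots]$ and $[c_0;c_1,\ldots]$. Then $\lambda_i(B)\le\max(\lambda_i(A),\lambda_i(C))$ for $i<0$.

\smallskip
\textbf{(F3)} For a word $u=u_1\ldots u_n$ and $\theta\in[1,3]$ put
$$
u\theta=[u_1;u_2,\ldots,u_n,\theta],\qquad S_u(\theta)=-\log\Bigl|\frac{d(u\theta)}{d\theta}\Bigr|,\qquad \|u\|=S_u(\varphi).
$$
We call $\|u\|$ the \textit{weight} of $u$. We have $S_{uv}(\theta)=S_u(v\theta)+S_v(\theta)$ and $S_u'(\theta)=2/(\theta+[0;u_n,\ldots,u_2])$. Also
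$$
\|uv\|=\|u\|+\|v\|+O(1),\qquad \|u^T\|=\|u\|+O(1),\qquad \|u\|\asymp|u|.
$$
Two continued fractions with longest common prefix $u$ are at distance $\asymp e^{-\|u\|}$.

\smallskip
\textbf{(F4)} A \textit{subshift of order $\ell$} is the set $Y$ of all sequences whose factors of length $2\ell+1$ belong to a given list. It is \textit{transitive} if any word of $Y$ can be joined to any other within $Y$. Put $K(Y)=\{[a_0;a_1,\ldots]:A\in Y\}$ and $\delta(Y)=\dim K(Y)$. Let $Y$ be transitive and infinite. Then $\delta=\delta(Y)>0$, and $K(Y)$ carries a measure which gives mass $\asymp e^{-\delta\|u\|}$ to the numbers beginning with a word $u$ of $Y$ (the Gibbs measure, see \cite{Fal,PP}). Consequently, balls of radius $r\le1$ centred in $K(Y)$ have mass $\asymp r^\delta$, and $Y$ has $O(e^{\delta k})$ words of weight at most $k$. Also $\delta(Y^T)=\delta(Y)$ and $\dim\lambda_0(Y)\le2\delta(Y)$.

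\smallskip
We say that a transitive subshift $Y$ of order $\ell$ has an \textit{exit at level $t$} if there are a word $u$ of $Y$ with $|u|\ge2\ell$ and a one-sided sequence $T$ ending in $\overline1$ with the following property. Every left half-sequence of $Y$ ending in $u$, when followed by $T$, gives a sequence of $\Sigma_t$.

The estimate with the words $112$ and $221$ in the next proof is due to Matheus and Moreira \cite{MM}. Connectivity statements close to part (b) appear in the work of Erazo, Jeffreys and Moreira \cite{EJM}.

\begin{lem}\label{exit}
Let $s<t$ and let $Y\subset\Sigma_s$ be a transitive subshift. Then $Y$ has an exit at level $t$ in each of the following cases:

{\rm(a)} $t\ge3.06$ and $\delta(Y)>0.175$;

{\rm(b)} $t\in G$ and $Y$ is infinite.
\end{lem}
\begin{proof}
Call a word $u$ with $|u|\ge2\ell$ a \textit{fork} if $u\theta_1,u\theta_2\in K(Y)$ for some $\theta_1<2<\theta_2$. We let $T$ start at position $0$. If the value of $T$ lies in $[\theta_1,\theta_2]$, then (F2) gives $\lambda_i\le s$ for $i<0$. If $T$ starts with $2$, then also $\lambda_0\le s$.

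(a) If $\theta_1$ does not start with $112$, take $T=1122\overline1$. Its two digits $2$ give values below $3.02$. If $\theta_2$ does not start with $221$, take $T=22\overline1$, for which $\lambda_1<3.05$. In either case the value of $T$ lies in $[\theta_1,\theta_2]$, and we have an exit.

Otherwise every fork is always followed by $112$ or $221$. Let $I(u)$ be the length of the interval $\{[0;u,\theta]:\theta\ge1\}$, and let $y=[0;u^T]\ge1/3$. Then
$$
\frac{I(u112)}{I(u)}=\frac{1+y}{(5+3y)(7+4y)}\le\frac1{37},\qquad
\frac{I(u221)}{I(u)}=\frac{1+y}{(7+3y)(12+5y)}\le\frac1{81}.
$$
Since $37^{-0.175}+81^{-0.175}<1$, we can refine a cover by such intervals indefinitely without increasing $\sum I(u)^{0.175}$. This gives $\delta(Y)\le0.175$, which was excluded.

(b) Since $Y$ is infinite, it has a fork. First let $t\in(3.06,3.12)$. The word $121$ gives a value above $3.15$, and $1122212$ gives a value above $3.121$ at its third digit $2$. So neither occurs in $Y$. By (F2), the largest continued fraction which starts with $1$ and avoids both is $\overline{112221}$. Hence this number lies in $[\theta_1,\theta_2]$. Take $T=(112221)^k\overline1$ with $k$ large. Then $\lambda_i<t$ for $i<0$. For $i\ge0$ we have
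\begin{equation}\label{3057}
\lambda_i\le2+\max[0;1,1,\ldots]+\max[0;2,\ldots]<3.057.
\end{equation}

Now let $t\in(3.131,3.28)$. The word $2121$ gives a value above $3.2802$. The smallest continued fraction which starts with $2$ and avoids it is $\overline{2212}$. Take $T=(2212)^k22\overline1$ with $k$ large. Then $\lambda_i<t$ for $i\le0$. For $i>0$ we have $\lambda_i\le2+\max[0;1,2,2,\ldots]+\max[0;2,\ldots]<3.131$.
\end{proof}

\begin{lem}\label{small}
{\rm(a)} The set $(\LL\setminus\Nb)\cap(3.06,t_1)$ has dimension at most $0.35$.

{\rm(b)} Every accumulation point of $\LL$ in $G$ belongs to $\Nb$.

{\rm(c)} If $\lambda_0(A)=M(A)\in G\setminus\Nb$, then $A$ is eventually periodic on at least one side.
\end{lem}
\begin{proof}
Let $Y_\ell(A)$ be the subshift defined by the words of length $2\ell+1$ which occur infinitely often in the right half of $A$. It is transitive. It lies in $\Sigma_{L(A)+\varepsilon_\ell}$, and $L(A)\in\lambda_0(Y_\ell(A))$.

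Suppose that for arbitrarily large $\ell$ there is a transitive subshift $Y$ of order $\ell$ such that $m\in\lambda_0(Y)$ and both $Y$ and $Y^T$ have exits at level $m+2\varepsilon_\ell$. We claim that then $m\in\Nb$. Take a long central word of a sequence of $Y$ with $\lambda_0=m$. Prolong it within $Y$ to an exit on each side, and attach the two tails. By (F1) the resulting noble sequence has Markoff value within $3\varepsilon_\ell$ of $m$.

(a) If $m=L(A)$ belongs to the set in question, then the claim and Lemma \ref{exit} give $\delta(Y_\ell(A))\le0.175$ for large $\ell$. There are only countably many subshifts, so (F4) gives the bound.

(b) Let distinct numbers $L(A_k)$ tend to $m\in G$. For each $\ell$, a single subshift $Y$ equals $Y_\ell(A_k)$ for infinitely many $k$. Then $Y$ is infinite, $m\in\lambda_0(Y)$ and $Y\subset\Sigma_{m+\varepsilon_\ell}$. Lemma \ref{exit} and the claim apply.

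(c) If neither side is eventually periodic, then $Y_\ell(A)$ and $Y_\ell(A^T)$ are infinite. For large $\ell$ they have exits at level $M(A)+2\varepsilon_\ell$. Prolong a long central word of $A$ to these exits. As before, we get $M(A)\in\Nb$.
\end{proof}

\begin{lem}\label{large}
We have $D(3.06)>0.35$.
\end{lem}
\begin{proof}
By the bound in (\ref{3057}), every concatenation of blocks $1^i2^j$ with $i,j\ge2$ lies in $\Sigma_{3.06}$. In such a sequence, the product $\Pi_{ij}$ of the complete quotients at the positions of one block satisfies
$$
\Pi_{ij}\le(F_{i+1}+\tfrac37F_i)(P_{j+1}+\tfrac23P_j)\le(2.43\cdot1.62^{i-2})(6.34\cdot2.42^{j-2})=:R_{ij}.
$$
Here $F_i$ and $P_j$ are the Fibonacci and Pell numbers. So a word made of blocks defines an interval of length $\gg\prod R_{ij}^{-2}$. Summing two geometric series gives $\sum R_{ij}^{-0.7}>1.87\cdot0.59>1$. Hence finitely many blocks already generate a Cantor set of dimension greater than $0.35$.
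\end{proof}

\section{Some periodic sequences are easier to enter than to leave}

Self-replicating words of odd length go back to Freiman \cite{Fr}; the role of parity is explained in \cite{MM}. We construct such words near every noble value above $3.06$.

\begin{lem}\label{trap}
Let $J\subset(3.06,t_1)$ be an open interval which meets $\Nb$. There exist a sequence $B$ starting with $\overline1$, a factor $V$ of $B$ and a number $t^+\in J$ such that $M(B)\in J$,
$$
L(B)<M(B)<t^+,
$$
and $M(C)\ge t^+$ for every noble sequence $C$ containing $V$.
\end{lem}
\begin{proof}
Take a noble $A$ with $M(A)\in J$. Its Markoff value is attained at finitely many positions. Replacing $11$ by $22$ far to the right changes the values at these positions by small, pairwise distinct amounts, and the new digits give values close to $3$. So we may assume that $M(A)$ is attained only at position $0$. After one more such replacement, we may also assume that the last digit $2$ has an odd position $g$.

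Let $X$ be the set of positions of the digits $2$ in $A$. Let $n$ be large; the constants below do not depend on it. Put $q=60n+1$ and $\tau=\varphi^{-2}$. Let $P$ be the sequence of period $q$ whose digits $2$ occupy, modulo $q$, the set
$$
\bigl(X+\{-12n,-6n,0,6n\}\bigr)\cup\{-14n-2,\,-14n-1,\,10n+1,\,10n+2\}.
$$
Call a position \textit{special} if it is congruent to $-12n$, $-6n$, $0$ or $6n$. At special positions $\lambda_i(P)\to M(A)$ as $n\to\infty$. At all other positions $\lambda_i(P)$ stays below $M(A)$ by a fixed amount.

By (F3), a first difference at distance $k$ changes a continued fraction by $O(\tau^k)$. The change is $\asymp\tau^k$ if the common prefix has boundedly many digits $2$.

Compare $P$ with the sequence $Z$ whose digits $2$ occupy $X+6n\mathbb{Z}$. They agree on $[-14n,10n]$. At the odd positions $-14n-1$ and $10n+1$, the sequence $P$ has $2$ and $Z$ has $1$. By (F2), for $i\in\{-12n,-6n,0,6n\}$,
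$$
\lambda_0(Z)-\lambda_i(P)\asymp\tau^{14n+i}+\tau^{10n-i}.
$$
With $\mu=\lambda_0(P)$ we obtain
\begin{equation}\label{margins}
\mu-\lambda_{-12n}(P)\asymp\tau^{2n},\quad \mu-\lambda_{-6n}(P)\asymp\tau^{8n},\quad \mu-\lambda_{6n}(P)\asymp\tau^{4n}.
\end{equation}
In particular $M(P)=\mu$.

Let $B$ have ones at the positions $i\le3n$ and agree with $P$ elsewhere. Then $L(B)=\mu$, and only special positions $i>3n$ matter for $M(B)$. The last difference between $B$ and $P$ is at $g$. So at these positions $\lambda_i(B)-\lambda_i(P)$ is $O(\tau^i)$ and has sign $(-1)^i$. By (\ref{margins}), the inequality $\lambda_i(B)>\mu$ holds exactly for $i=2q,4q,\ldots$. Thus
\begin{equation}\label{enter}
\mu<M(B)\le\mu+O(\tau^{2q}).
\end{equation}

Let $V$ be a factor of $P$ of length $5q$, and let $C$ be a noble sequence containing it. After a shift, $C$ agrees with $P$ on $[k-5q,k-1]$ and differs from it at $k$. Since $q$ is odd, a shift by $q$ lets us assume that this difference increases $[c_i;c_{i+1},\ldots]$ at the even positions $i\in[k-5q,k-1]$. Shifting by multiples of $2q$, we arrange that $-6n<k\le2q-6n$. Differences on the left then affect $\lambda_{-6n}$ and $\lambda_0$ by $O(\tau^{3q})$. For some $c>0$ we get
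$$
\begin{aligned}
\lambda_{-6n}(C)&\ge\mu+c\tau^{6n}-O(\tau^{8n})&&\text{if }k\le0,\\
\lambda_0(C)&\ge\mu+c\tau^{2q-6n}-O(\tau^{3q})&&\text{if }k>0.
\end{aligned}
$$
In view of (\ref{enter}), the number $t^+=\mu+\tau^{2q-3n}$ has the required properties for large $n$.
\end{proof}

\section{Left endpoints of gaps in $\Nb$}

The value $M(B)$ might also be a limit of noble values which have nothing to do with $B$. This is the possibility that local uniqueness is normally used to exclude. The following lemma lets us live with it.

\begin{lem}\label{key}
Let $a\in\Nb\cap(3.06,t_1)$, and suppose that $(a,b)\cap\Nb=\emptyset$ for some $b>a$. Let $B$ start with $\overline1$ and satisfy $M(B)<a$. Suppose that some factor of $B$ occurs in no noble sequence of $\Sigma_a$. Then $a$ is a limit of values $M(C)\notin\Nb$, where $C$ starts with $\overline1$ and has the same right tail as $B$.
\end{lem}

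We show that only a limited number of disjoint intervals can be centred on $\Nb$ near $a$, and that many more can be centred on the values $M(C)$. Throughout this section the implied constants may depend on $a$, $b$ and $B$.

\subsection{The subshift attached to the gap}

Here we use a principle from Gayfulin's proof of Dietz's theorem on left endpoints of gaps in $\LL$ \cite[Section 5]{Gay}. A modification which creates no new factors of a suitable fixed length cannot carry the value across the gap.

Choose $\ell$ with $\varepsilon_\ell<b-a$. Let $Y$ be the subshift defined by the factors of length $2\ell+1$ of the noble sequences of $\Sigma_a$. We call its words \textit{admissible}. Every admissible word extends to a noble sequence in $Y$. By (F1) this sequence has Markoff value less than $b$, and hence at most $a$. Therefore $Y\subset\Sigma_a$, and $B$ contains an inadmissible word.

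The subshift $Y$ is transitive, $Y=Y^T$, and $Y$ contains the sequences $\overline1$ and $\overline122\overline1$. So it is infinite and mixing. Moreover,
$$
\Nb\cap(-\infty,a]\subset\lambda_0(Y),\qquad\max\lambda_0(Y)=a.
$$
Put $K=K(Y)$, $\delta=\delta(Y)$ and $E=1^{2\ell}$. Since $a<t_1$, we have $0<\delta<1/2$.

Once the digits on $[-\ell,\ell]$ are fixed, the two tails of a sequence of $Y$ can be chosen independently. Exactly one choice maximizes both $[a_0;a_1,\ldots]$ and $[a_0;a_{-1},\ldots]$. We call the resulting sequence a \textit{corner} if its $\lambda_0$ equals $a$. There is at least one corner, and there are only finitely many.

\begin{lem}\label{corner}
Put $R=6\ell+5$, and let $\varepsilon>0$ be small.

{\rm(a)} No corner contains $1^R$.

{\rm(b)} If $A\in Y$ and $\lambda_0(A)\ge a-\varepsilon$, then $A$ agrees with a corner along words of weight at least $\log(1/\varepsilon)-O(1)$ on both sides of $0$.

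{\rm(c)} If disjoint intervals have radii $r_j\le\varepsilon$ and centres in $\lambda_0(Y)\cap[a-\varepsilon,a]$, then $\sum r_j^{2\delta}\ll\varepsilon^{2\delta}$.
\end{lem}
\begin{proof}
(a) Otherwise there are $2\ell+2$ consecutive ones outside $[-\ell,\ell]$, say on the right. Keep the first $2\ell$ or the first $2\ell+1$ of them and continue with $22\overline1$. Both sequences lie in $Y$, and by (F2) one of them has $\lambda_0>a$. This is impossible.

(b) For small $\varepsilon$, the digits of $A$ on $[-\ell,\ell]$ are those of a corner. Each of the two continued fractions is then within $\varepsilon$ of its maximum. Now use (F3).

(c) The two halves of a sequence identify $Y$ with an open and closed subset of $K\times K$. Give it the product of the measures from (F4). The preimages of our intervals under $\lambda_0$ are disjoint and have mass $\gg r_j^{2\delta}$. They lie in the set $\{\lambda_0\ge a-2\varepsilon\}$, which has mass $O(\varepsilon^{2\delta})$ by (b).
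\end{proof}

\subsection{Weights do not concentrate}

The next proof is a simple case of Dolgopyat's method \cite{Dol}, which Naud \cite{Naud} adapted to Cantor sets.

\begin{lem}\label{weights}
Let $w$ be any word, $\theta\in K$, $H$ sufficiently large and $\exp(-H^{2/5})\le\eta\le1$. The number of words $u$ with $u\theta\in K$ and $\bigl|S_{wu}(\theta)-\|w\|-H\bigr|\le\eta$ is $O(\eta e^{\delta H})$, uniformly in $w$ and $\theta$.
\end{lem}
\begin{proof}
By the Ruelle--Perron--Frobenius theorem \cite{PP} there is a positive Lipschitz function $h$ on $K$ such that the numbers
$$
\pi_u(\theta)=e^{-\delta S_u(\theta)}h(u\theta)/h(\theta)\qquad(|u|=n,\ u\theta\in K)
$$
sum to $1$ for every $n$ and $\theta$. For real $\xi$ consider the transfer operator with iterates
$$
\mathcal{T}_\xi^nf(\theta)=\sum_{|u|=n,\ u\theta\in K}\pi_u(\theta)e^{i\xi S_u(\theta)}f(u\theta).
$$
It does not increase the supremum norm. By (F3) there is $C_1\ge1$ such that for $|\xi|\ge1$,
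\begin{equation}\label{LY}
\operatorname{Lip}(\mathcal{T}_\xi^nf)\le C_1\bigl(|\xi|\sup|f|+2^{-n}\operatorname{Lip}f\bigr).
\end{equation}
Put $|f|_\xi=\max(\sup|f|,\operatorname{Lip}f/(4C_1|\xi|))$. We claim that there are $c>0$ and $\xi_0\ge2$ such that
\begin{equation}\label{decay}
\sup|\mathcal{T}_\xi^nf|\ll\exp(-cn/\log|\xi|)\,|f|_\xi\qquad(|\xi|\ge\xi_0).
\end{equation}
By (\ref{LY}) and iteration, it is enough to prove that $|f|_\xi\le1$ implies $\sup|\mathcal{T}_\xi^nf|\le1-c$ for some $n\asymp\log|\xi|$.

Take $u=1^{n_1}$ and $u'=1^{n_1-2\ell-2}22E$, where $n_1$ is large. Either word may precede any point of $K$ beginning with $E$. By (F3), $|(S_u-S_{u'})'|\asymp1$ uniformly in $n_1$.

Let $v$ run over the minimal admissible words which begin with $E$ and have weight at least $\log|\xi|+C_2$. There are $\asymp|\xi|^\delta$ of them. For each $v$, choose two points of $K$ which begin with $v$ and are at distance $\asymp e^{-\|v\|}$. If $C_2$ is a large constant, the phase $\xi(S_u-S_{u'})$ changes between these points by an amount in $[c_1,1]$, where $c_1>0$ does not depend on $n_1$. The values $f(u\,\cdot)$ and $f(u'\,\cdot)$ change only by $O(2^{-n_1})$.

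Fix $n_1$ large. Then at one of the two points
$$
\bigl|e^{i\xi S_u}f(u\,\cdot)+e^{i\xi S_{u'}}f(u'\,\cdot)\bigr|\le2-c_2,
$$
and so $|\mathcal{T}_\xi^{n_1}f|\le1-2c_3$ there. By (\ref{LY}), we have $|\mathcal{T}_\xi^{n_1}f|\le1-c_3$ at all points beginning with some extension $v'$ of $v$, where $|v'|=|v|+O(1)$.

Let $n_2\asymp\log|\xi|$ exceed all the lengths $|v'|$ by a large constant. Since $Y$ is mixing, the words of length $n_2$ beginning with a given $v'$ have total $\pi$-mass $\gg|\xi|^{-\delta}$ at every $\theta$. Summing over $v$ gives mass $\gg1$. Hence $\sup|\mathcal{T}_\xi^{n_1+n_2}f|\le1-c$, and (\ref{decay}) follows.

All words counted in the lemma have lengths in $[H/C_3,C_3H]$ for a constant $C_3$. For every $u$ with length in this range and $u\theta\in K$, place the mass $\pi_u(\theta)$ at the point $S_{wu}(\theta)-\|w\|$. Call the resulting measure $\nu$. By (F4), every unit interval has $\nu$-mass $O(1)$. Applying (\ref{decay}) to $f=e^{i\xi S_w}$ gives
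$$
|\widehat\nu(\xi)|\ll H\exp(-c'H/\log|\xi|)\qquad(|\xi|\ge\xi_0).
$$

Choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and with $\widehat\psi$ supported in $[-1,1]$. Write $\psi(x/\eta)=\psi_1(x)+\psi_2(x)$, where $\psi_1$ is obtained by multiplying the Fourier transform by a fixed smooth cutoff equal to $1$ on $[-\xi_0,\xi_0]$. Then $|\psi_1(x)|\ll\eta/(1+x^2)$, so $\int\psi_1(x-H)\,d\nu=O(\eta)$. The function $\widehat\psi_2$ is $O(\eta)$ and is supported where $\xi_0\le|\xi|\le1/\eta$. Therefore
$$
\Bigl|\int\psi_2(x-H)\,d\nu\Bigr|\ll H\exp(-c'H^{3/5})\ll\eta.
$$
Thus $\nu([H-\eta,H+\eta])\ll\eta$. Each word counted contributes $\asymp e^{-\delta H}$ to this mass.
\end{proof}

\subsection{Most of the new values are well separated}

Write $B=\overline1z$, where the one-sided sequence $z$ begins with a long run of at least $2\ell+2$ ones. By (F1) we may take this run so long that, for some $a'<a$, every sequence ending in $z$ has $\lambda_i\le a'$ at all positions of $z$. Let $\zeta$ be the continued fraction with digits $z$.

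Let $U$ be the set of admissible words which begin and end with $E$. Let $r$ be the length of the shortest inadmissible prefix of $z$. For $u\in U$, the shortest inadmissible prefix of $uz$ has length $|u|+r$. Hence, for distinct $u,u_1\in U$, the longest common prefix $p$ of $uz$ and $u_1z$ satisfies
\begin{equation}\label{prefix}
|p|<\min(|u|,|u_1|)+r.
\end{equation}
This is the only place where we use the inadmissible factor of $B$.

For each large integer $k$, fix a set $U_k\subset U$ of $\asymp e^{\delta k}$ words of weight $k+O(1)$, none of which is a prefix of another. To obtain it, take the minimal admissible words of weight at least $k$ beginning with $E$, and prolong each by boundedly many digits.

Given words $w,w'$, put $\Phi(u,v)=wu\zeta+w'v\varphi$. We call a pair $(u,v)\in U_k^2$ \textit{$(n_0,c)$-separated} if
$$
|\Phi(u,v)-\Phi(u_1,v_1)|>ce^{-\|w\|-k}
$$
for all $u_1,v_1\in U$ such that $u_1\ne u$ and $u_1z$ has the same first $n_0$ digits as $uz$.

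The next lemma is a transversality argument in the spirit of Peres, Simon and Solomyak \cite{PSS}. They average over a parameter, and we use Lemma \ref{weights} instead.

\begin{lem}\label{separated}
For all $\kappa,\rho>0$ there exist $n_0$ and $c>0$ with the following property. If $\bigl|\|w\|-\|w'\|\bigr|\le\kappa$, then for every $k$ the proportion of pairs in $U_k^2$ which are not $(n_0,c)$-separated is at most $\rho$.
\end{lem}
\begin{proof}
The implied constants may depend on $\kappa$, but not on $n_0$ or $c$. We fix $v$ and count the words $u$ for which separation fails.

Let $(u_1,v_1)$ witness the failure, and let $p$ be as in (\ref{prefix}). Put
$$
j=\lfloor\|p\|\rfloor,\qquad\eta=\max\bigl(ce^{j-k},\exp(-j^{1/3})\bigr),\qquad H=j-\log(1/\eta).
$$
Then $j_0\le j\le k+O(1)$, where $j_0\to\infty$ as $n_0\to\infty$. So $\eta$ is small and $H$ is large once $c$ is small and $n_0$ is large.

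Put $\Delta=|wu\zeta-wu_1\zeta|$ and $\Delta'=|w'v\varphi-w'v_1\varphi|$. We have $\Delta\asymp e^{-\|w\|-j}$ and $|\Delta-\Delta'|\le ce^{-\|w\|-k}$. Hence $\log\Delta=\log\Delta'+O(\eta)$.

Let $u_0$ be the shortest prefix of $p$ of weight at least $H$. Since $\eta$ is small, $u_0$ is a prefix of $u$. Write $u=u_0u_2$, $p=u_0p'$ and $u_1\zeta=p\theta_1$. Then
$$
\|p'\|=\log(1/\eta)+O(1),\qquad\|u_2\|=k-H+O(1)\ge\log(1/\eta)-O(1).
$$
The points $u_2\zeta$, $u_2\varphi$ and $p'\theta_1$ are within $O(\eta)$ of each other. Applying the mean value theorem to $\Delta$, we get
\begin{equation}\label{tie}
S_{wu_0}(u_2\varphi)=\log|u_2\zeta-p'\theta_1|-\log\Delta'+O(\eta).
\end{equation}

Fix $j$. There are $O(e^{\delta(k-H)})$ choices of $u_2$. For each of them there are $O(1)$ choices of $p'$, because $p'$ is a prefix of $u_2z$. Fix $u_2$ and $p'$ too.

By (\ref{prefix}), either $\theta_1=u_3\zeta$ with $u_3$ admissible, or $\theta_1$ is one of the first $r$ complete quotients of $\zeta$. By (F4) these numbers are covered by $O(\eta^{-\delta})$ intervals of length $\eta$. Since $|u_2\zeta-p'\theta_1|\asymp e^{-\|p'\|}$, the same is true of the possible values of the first logarithm in (\ref{tie}).

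The point $v_1\varphi\in K$ is at distance $\asymp e^{-j}$ from $v\varphi$. Such points are covered by $O(\eta^{-\delta})$ intervals of length $\eta e^{-j}$. So the possible values of $\log\Delta'$ are also covered by $O(\eta^{-\delta})$ intervals of length $\eta$.

Thus the left side of (\ref{tie}) lies in a union of $O(\eta^{-2\delta})$ intervals of length $\eta$ which does not depend on $u_0$. It also equals $\|w\|+H+O(1)$. Since $u_0u_2\varphi\in K$ and $H\ge j-j^{1/3}$, Lemma \ref{weights} applies and leaves $O(\eta^{1-2\delta}e^{\delta H})$ choices of $u_0$.

Summing over $u_2$, $p'$ and $j$, we find that the number of words $u$ is
$$
\ll e^{\delta k}\Bigl(c^{1-2\delta}+\sum_{j\ge j_0}\exp\bigl(-(1-2\delta)j^{1/3}\bigr)\Bigr).
$$
As $\delta<1/2$, the bracket tends to $0$ when $c\to0$ and $n_0\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Let $\varepsilon<a-a'$ be small. Take a central word of a corner whose two halves have weights $\log(1/\varepsilon)+O(1)$ and which is long enough to force $\lambda_0\ge a-\varepsilon$. Prolong it by boundedly many digits to an admissible word $W$ beginning and ending with $1^R$. We keep the numbering of the positions. For $(u,v)\in U_k^2$ put
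$$
C=C(u,v)=\overline1\,v^T\,W\,u\,z.
$$

Replacing $z$ by $E22\overline1$ and by $E122\overline1$ gives two sequences $C',C''\in Y$. The number $\zeta$ lies between the values of these two tails. So by (F2), at every position to the left of $z$,
$$
\lambda_i(C)\le\max(\lambda_i(C'),\lambda_i(C''))\le a.
$$
It follows that $M(C)\in[a-\varepsilon,a]$, and that $M(C)=\lambda_i(C)$ for some $i$ to the left of $z$.

We now locate $i$. One of $C',C''$ has $\lambda_i\ge a-\varepsilon$. By Lemma \ref{corner}, this sequence has a factor without $1^R$ which extends to weight $\log(1/\varepsilon)-O(1)$ on each side of $i$. A factor without $1^R$ which is not contained in $W$ has length bounded in terms of $k$. So, if $\varepsilon$ is small in terms of $k$, our factor lies in $W$. Comparing weights gives $|i|\le I$, where $I$ does not depend on $\varepsilon$, $k$, $u$ or $v$.

For $|i|\le I$, let $w_i$ and $w_i'$ be the words read in $W$ from position $i$ to the right and to the left. Their weights are $\log(1/\varepsilon)+O(1)$, and
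$$
\lambda_i(C(u,v))=w_iu\zeta+w_i'v\varphi-W_i,
$$
where $W_i$ is the digit at position $i$. Choose $n_0$ and $c$ from Lemma \ref{separated} with $\rho=1/(4I+2)$. They do not depend on $\varepsilon$. For each $k$, at least half of the pairs in $U_k^2$ are separated for all $(w_i,w_i')$ at once.

Let $N$ be large. Choose $N$ large values of $k$ for which the sets $U_k$ are disjoint, and then let $\varepsilon$ be sufficiently small. Give a pair in $U_k^2$ the mass $e^{-2\delta k}$. The pairs separated for all $i$ have total mass $\gg N$. Sort them by the first $n_0$ digits of $uz$ and by a position $i$ at which $M(C(u,v))$ is attained. The number of classes is bounded, so one class has mass $\gg N$.

Take distinct pairs $(u,v)\in U_k^2$ and $(u_1,v_1)\in U_{k_1}^2$ from this class, with $k\le k_1$. Their Markoff values differ by $\gg\varepsilon e^{-k}$. If $u\ne u_1$, this is the separation property. If $u=u_1$, then $k=k_1$, neither of $v,v_1$ is a prefix of the other, and (F3) applies.

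Hence, for a small constant $c'$, the intervals of radii $c'\varepsilon e^{-k}$ centred at these values are disjoint. The sum of the $2\delta$-th powers of their radii is $\gg N\varepsilon^{2\delta}$, with a constant independent of $N$ and $\varepsilon$. For large $N$, Lemma \ref{corner}(c) shows that some centre does not belong to $\lambda_0(Y)$. It lies in $[a-\varepsilon,a]$, so it does not belong to $\Nb$. As $\varepsilon$ can be arbitrarily small, Lemma \ref{key} follows.\qed

\section{Proof of Theorem \ref{th3}}

Take any $s,t$ with $3.06<s<t<m$, and shrink $J$ so that $J\subset(t,t_1)$. We first find a sequence $C$ starting with $\overline1$ such that
\begin{equation}\label{goodC}
L(C)<M(C),\qquad M(C)\in J\setminus\Nb.
\end{equation}

Take $B$, $V$ and $t^+$ from Lemma \ref{trap}. The value $M(B)$ is attained at some position. Replacing $11$ by $22$ far to the left, with suitable parity, gives a sequence $B'$ with $M(B)<M(B')<t^+$. If $M(B')\notin\Nb$, we put $C=B'$.

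Otherwise choose $b\in(M(B'),t^+)\setminus\Nb$, which is possible because $\Nb$ is nowhere dense below $t_1$. Let $a$ be the largest element of $\Nb$ below $b$. Then $M(B)<a<t^+$, so no noble sequence of $\Sigma_a$ contains $V$. Lemma \ref{key} now gives (\ref{goodC}).

It remains to vary the left tail of $C$. For large $\ell$, the factors of length $2\ell+1$ of $\Sigma_s$ define a subshift which contains $\Sigma_s$ and lies in $\Sigma_{s'}$ for some $s'<t$. Every sequence of it eventually stays in one of finitely many transitive components. So some component $Y$ has $\delta(Y)\ge D(s)$, and $D(s)>0.35$ by Lemma \ref{large}. By Lemma \ref{exit}, $Y$ has an exit $(u,T)$ at level $t$.

Take an arbitrary left half-sequence of $Y$ ending in $u$ and follow it by $T$. Join the final ones of $T$ to the initial ones of $C$ through a fixed, very long run. By (F1) and (\ref{goodC}), the Markoff values of all these sequences lie in the open set $J\setminus\Nb$, and they are attained within a fixed finite set of positions of $C$.

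At each of these positions, $\lambda_i$ is a non-constant M\"obius function of the continued fraction given by the left half-sequence. These continued fractions form a set of dimension $\delta(Y)$. So our Markoff values form a set of dimension at least $D(s)>0.35$. By Lemma \ref{small}(a), those which belong to $\LL$ form a set of dimension at most $0.35$. Hence
$$
\dim((\MM\setminus\LL)\cap J)\ge D(s).
$$
Let $s\to m$ and use (\ref{moreira}) and the continuity of $D$.\qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $m$ be the supremum of the accumulation points of $\LL$ in $(s,t)$. The set $\LL\cap(m,t)$ is countable, so $d(t)=d(m)$. By Lemma \ref{small}(b), these accumulation points belong to $\Nb$. Theorem \ref{th3} and the continuity of $d$ give the lower bound $d(t)/2$.

Conversely, every element of $(\MM\setminus\LL)\cap(s,t)$ lies outside $\Nb$ and equals $\lambda_0(A)=M(A)$ for some $A\in\Sigma_t$. By Lemma \ref{small}(c), after a reversal if necessary, the left half of $A$ is eventually periodic. So our set is covered by countably many translates of $\{[a_0;a_1,\ldots]:A\in\Sigma_t\}$. Its dimension is therefore at most $D(t)=d(t)/2$.
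\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The first assertion follows from Theorem \ref{th3} and Lemma \ref{small}(a).

For the second, note that $M(\overline1\,22122\,\overline1)=3.086\ldots$, so the set $\Nb\cap(3.06,t)$ is not empty. Let $m$ be its supremum. By Lemmas \ref{small} and \ref{large},
$$
\dim(\LL\cap(m,t))\le0.35<d(m),
$$
and hence $d(t)=d(m)$. Apply Theorem \ref{th3} at points of $\Nb\cap(3.06,t)$ tending to $m$, and use the continuity of $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} T. W. Cusick, M. E. Flahive, \textit{The Markoff and Lagrange spectra}, Math. Surveys and Monographs 30, AMS, 1989.

\bibitem{Dol} D. Dolgopyat, On decay of correlations in Anosov flows, \textit{Ann. of Math.} 147 (1998).

\bibitem{EJM} H. Erazo, L. Jeffreys, C. G. Moreira, On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set, \textit{Acta Arith.}

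\bibitem{ELMMV} H. Erazo, D. Lima, C. Matheus, C. G. Moreira, S. Vieira, $\inf(M\setminus L)=3$, arXiv:2411.06933.

\bibitem{Fal} K. Falconer, \textit{Techniques in fractal geometry}, Wiley, 1997.

\bibitem{Fr} G. A. Freiman, Non-coincidence of the Markov and Lagrange spectra, \textit{Mat. Zametki} 3 (1968).

\bibitem{Gay} D. Gayfulin, Attainable numbers and the Lagrange spectrum, arXiv preprint, 2016.

\bibitem{LMMV} D. Lima, C. Matheus, C. G. Moreira, S. Vieira, $M\setminus L$ is not closed, arXiv:1912.02698.

\bibitem{MM} C. Matheus, C. G. Moreira, Fractal geometry of the complement of Lagrange spectrum in Markov spectrum, \textit{Comment. Math. Helv.} 95 (2020); arXiv:1803.01230.

\bibitem{MMPV} C. Matheus, C. G. Moreira, M. Pollicott, P. Vytnova, Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra, \textit{Adv. Math.} 409 (2022); arXiv:2106.06572.

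\bibitem{Mor} C. G. Moreira, Geometric properties of the Markov and Lagrange spectra, \textit{Ann. of Math.} 188 (2018).

\bibitem{Naud} F. Naud, Expanding maps on Cantor sets and analytic continuation of zeta functions, \textit{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005).

\bibitem{PP} W. Parry, M. Pollicott, \textit{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188, 1990.

\bibitem{PSS} Y. Peres, K. Simon, B. Solomyak, Self-similar sets of zero Hausdorff measure and positive packing measure, \textit{Israel J. Math.} 117 (2000).

\end{thebibliography}

\end{document}
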